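# Unitary Mirrors of Folded Orthosymplectic Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coulomb branches of folded orthosymplectic quivers have so far been identified by evaluating the monopole formula one rank at a time. In this paper the formula is summed for all ranks. The central result is a general rule: folding at a node of rank $k$ turns the monopole formula into a $\mathrm U(k)$ Molien–Weyl integral, and turns a background flux into a Wilson line. The rule proves the conjectured Hilbert series for all height two orbits of $\mathfrak{sl}(N)$ and for all six folded exceptional families, including the minimal orbits of $E_7$, $E_6$ and $D_5$. It also gives new mirror pairs with arbitrarily many flavours, and closed formulae for quivers with any number of folded legs.

## 1 Introduction

A 3d $\mathcal N=4$ quiver with two identical legs can be folded into a quiver with a double edge. No Lagrangian is known for the result, but the monopole formula [2] extends to it [3], and so it has a Coulomb branch Hilbert series.

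Bourget, Grimminger, Hanany, Kalveks, Sperling and Zhong [1] applied this operation to orthosymplectic quivers. They identified the folded framed quivers with height two nilpotent orbit closures of $\mathfrak{sl}(N)$. They identified the folded versions of the unframed $E_n$ families of [4] with Coulomb branches of unitary quivers. Their evidence is a comparison of Hilbert series, exact at small rank and order by order at larger rank.

Later work on forked and folded orthosymplectic quivers [5, 6] also rests on computations at fixed rank. Mathematical constructions exist for non-simply laced unitary quivers [7] and for simply-laced orthosymplectic quivers [8, 9]. To our knowledge none covers the quivers of [1], whose general formulae have remained conjectural.

The following results are proved here.

- **A folding rule** (Theorem 4). The folded monopole formula is a $\mathrm U(k)$ Molien–Weyl integral, whatever quiver lies on the short side of the double edge. The appearance of $\mathrm U(k)$ was anticipated in [1] from intersecting orientifolds, following [10].
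- **Framed quivers** (Theorem 5, Corollary 6). The height two conjectures of [1] hold for all ranks. They are the undecorated case of a larger duality, in which extra flavours produce a mixed unitary-orthosymplectic mirror.
- **Unframed quivers** (Theorem 7). The largest height two quiver agrees with its unitary counterpart in every flux sector, so the agreement survives gauging. This settles the six exceptional families of [1] and extends them to any number of folded legs.

All of these are identities of Hilbert series, which is the sense in which [1] compares moduli spaces. No isomorphism of varieties is claimed.

Section 2 sets up the monopole formula and derives the folding rule from a Hall–Littlewood integral. Sections 3 and 4 treat framed and unframed quivers, and Section 5 lists open questions. Appendix A proves the Hall–Littlewood identities.

## 2 The Coulomb branch

Write $\tau=t^2$ and $(x)_c=\prod_{i=1}^c(1-x^i)$. A representation is identified with its multiset of weights, and an integer $c$ stands for $c$ copies of the weight $1$. Sums and products denote direct sums and tensor products, and $\mathrm{PE}[t^aV]=\prod_{v\in V}(1-t^av)^{-1}$. The letters $X$, $Y$, $Z$ denote the defining representations of orthogonal, symplectic and unitary groups. Haar measures have total mass one.

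A partition $\lambda$ has size $|\lambda|$, conjugate $\lambda'$, and $\ell(\lambda)$ non-zero entries. Set

$$\lambda\cdot\nu=\sum_j\lambda'_j\nu'_j,\qquad d(\lambda,\nu)=\sum_j(\lambda'_j-\nu'_j)^2 .$$

### 2.1 The monopole formula

The monopole formula sums $t^{2\Delta}$ over magnetic fluxes, weighted by dressing factors [2]. Give the nodes $\mathrm{SO}(M)$ and $\mathrm{USp}(M-1)$ the *label* $M$. The flux of such a node is a partition with $\lfloor M/2\rfloor$ entries, zeros allowed. For even $M$ the last entry also carries a sign, on which $\Delta$ does not depend. Summed over that sign, the dressing factor depends only on the label:

$$\pi_M(\lambda)=\frac{p_{M-2\ell(\lambda)}}{\prod_{j\ge1}(\tau)_{\lambda'_j-\lambda'_{j+1}}},\qquad p_{2c+1}=\frac1{(\tau^2)_c},\qquad p_{2c}=\frac{1+\tau^c}{(\tau^2)_c}. \tag{2.1}$$

Consider a node with flux $\lambda$ whose defining representation has dimension $D$. Put $\epsilon=-1$ if it is orthogonal and $\epsilon=+1$ if it is symplectic. The identities $|a-b|+|a+b|=2\max(|a|,|b|)$ and $\sum_{i,l}\min(\lambda_i,\nu_l)=\lambda\cdot\nu$ give the following contributions to $2\Delta$:

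$$\begin{aligned}
\text{vector multiplet:}&\quad -2\textstyle\sum_{\alpha>0}\alpha(\lambda)=2\lambda\cdot\lambda-2(D+\epsilon)|\lambda|,\\
\text{edge to a node }(\tilde D,\nu):&\quad \tilde D|\lambda|+D|\nu|-2\lambda\cdot\nu,\\
\text{flavour half-hypermultiplet:}&\quad |\lambda| .
\end{aligned}\tag{2.2}$$

**The long node.** In the prescription of [1], a double edge leaving a long node with flux $m$ counts as an ordinary edge with flux $2m$. The long node is therefore recorded here by $\lambda=2m$. Its dressing factor is $\pi_M(\lambda)$, and its vector multiplet and flavours contribute half of the amounts in (2.2).

**Background flux.** Suppose the long node is $\mathrm{SO}(2k)$ or $\mathrm{USp}(2k)$ and carries exactly one hypermultiplet. Its flavour group, $\mathrm{USp}(2)$ or $\mathrm{SO}(2)$, can then be given a flux $r/2$ with $r\in\mathbb Z$. This forces $m\in(\mathbb Z+r/2)^k$. The hypermultiplet now contributes $\sum_i\max(\lambda_i,|r|)$ instead of $|\lambda|$. Both effects are captured by the weight

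$$w_r(\lambda)=\begin{cases}\prod_{i=1}^k t^{\max(|r|-\lambda_i,\,0)}&\text{if all }\lambda_i\equiv r \pmod 2,\\ 0&\text{otherwise.}\end{cases}\tag{2.3}$$

For every other long node set $r=0$. Then $w_0$ simply restricts the sum to even $\lambda$.

### 2.2 Hall–Littlewood computations

For a compact connected group $G$ of rank $n$ and a weight $\lambda$, define

$$\Psi_\lambda=\sum_{w\in W}w\left(\frac{x^\lambda}{\prod_{\alpha>0}(1-x^{-\alpha})(1-\tau x^{\alpha})}\right),\qquad R_\lambda=\mathrm{PE}[-\tau\mathfrak g]\,\Psi_\lambda .$$

For dominant $\lambda$, $R_\lambda$ is a multiple of the Hall–Littlewood polynomial. It is a Laurent polynomial whose weights lie in the convex hull of $W\lambda$. Macdonald's orthogonality relation [11] reads

$$\int_G\Psi_\lambda\overline{\Psi_\nu}\;\mathrm{PE}[-\tau\mathfrak g]=\frac{\delta_{\lambda\nu}}{P(\lambda)}. \tag{2.4}$$

Here $P(\lambda)=\prod_i(1-\tau^{d_i})^{-1}$ is the dressing factor, with $d_i$ the Casimir degrees of the stabiliser of $\lambda$.

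Modulo $\tau$, the $\Psi_\lambda$ are the irreducible characters. Hence any power series $F$ in $t$ with virtual characters as coefficients has an expansion $F=\sum_\lambda P(\lambda)c_\lambda\Psi_\lambda$. By (2.4) and the Weyl integration formula, its coefficients are constant terms:

$$c_\lambda=(1-\tau)^n\,\mathrm{CT}\Big[F\,x^{-\lambda}\prod_{\alpha>0}(1-x^{-\alpha})(1-\tau x^\alpha)\Big]. \tag{2.5}$$

From now on $\Psi_\lambda(Y)$ refers to $\mathrm{USp}(2n)$, for which $P=\pi_{2n+1}$. For $\mathrm{SO}(M)$ put $\Theta^M_\lambda(X)=t^{|\lambda|}\Psi^{\mathrm{SO}(M)}_\lambda(X)$, averaged over the sign of the last entry when $M$ is even. In particular $\Theta^1_\emptyset=1$. Three identities are needed.

**Lemma 1.** *For every partition $\nu$ with $n$ entries,*

$$\mathrm{PE}[tY]\,\Psi_\nu(Y)=\sum_\lambda\pi_{2n+1}(\lambda)\,t^{d(\lambda,\nu)}\,\Psi_\lambda(Y).$$

**Lemma 2.** *(a) If $M=2n$ or $M=2n+1$, then*

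$$\mathrm{PE}[tXY]=\sum_\nu\pi_M(\nu)\,\Theta^M_\nu(X)\,\Psi_\nu(Y).$$

*(b) For every $M\ge1$,*

$$\Theta^{M+1}_\lambda(X+1)=\sum_\nu\pi_M(\nu)\,t^{d(\lambda,\nu)}\,\Theta^M_\nu(X).$$

**Proposition 3.** *For every partition $\lambda$ with $n$ entries and every $r\in\mathbb Z$,*

$$\int_{\mathrm U(n)}(\det Z)^{-r}\;\mathrm{PE}[-\tau Z\bar Z]\;\Psi_\lambda(Z+\bar Z)=w_r(\lambda).$$

The two lemmas concern simply-laced legs and are not claimed as new. Lemma 2(b) underlies the Hall–Littlewood formula for orthosymplectic legs proposed in [12], and both lemmas are close relatives of unramified computations for the theta correspondence [13].

Proposition 3 is the step that performs the folding. Parity conditions of this kind are familiar from the vanishing integrals of Rains, Rains–Vazirani and Venkateswaran [14], where the pair $\mathrm{Sp}(2n)/\mathrm U(n)$ also occurs. What is needed here is the value for every twist $r$. Appendix A proves all three statements directly.

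### 2.3 The folding rule

Let $\mathsf Q$ have a single long node of rank $k$ and label $M$, carrying $e$ hypermultiplets. Attach an arbitrary quiver to it on the short side of the double edge. Let $h(\lambda)$ be the monopole formula of that short side, including the connecting edge, in the background $\lambda$. Define

$$f(\lambda)=t^{\,e|\lambda|-\sum_{\alpha>0}\alpha(\lambda)}\,h(\lambda),\qquad \Xi(Y)=\sum_\lambda\pi_M(\lambda)f(\lambda)\Psi_\lambda(Y), \tag{2.6}$$

where $Y$ has rank $k$. Assume that $f(\lambda)$ is a power series whose order in $t$ tends to infinity with $|\lambda|$. This holds whenever the unfolded quiver is good or ugly.

**Theorem 4.** *The monopole formula of $\mathsf Q$ is*

$$H_{\mathsf Q}(r)=\int_{\mathrm U(k)}(\det Z)^{-r}\;\mathrm{PE}[-\tau Z\bar Z]\;\Xi(Z+\bar Z). \tag{2.7}$$

*If $M$ is odd, the monopole formula of the unfolded quiver is*

$$\int_{\mathrm{USp}(2k)}\mathrm{PE}[-\tau S^2Y]\;\Xi(Y)^2 .$$

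*Proof.* By Section 2.1, the folded formula is $\sum_\lambda\pi_M(\lambda) f(\lambda)w_r(\lambda)$. Integrating $\Xi$ term by term with Proposition 3 gives the same sum. The unfolded formula is $\sum_\lambda\pi_M(\lambda)f(\lambda)^2$, which equals the second integral by (2.4). ∎

Thus $\Xi$ describes one half of the mirror theory. Folding keeps one copy of it and reduces the gauge group from $\mathrm{USp}(2k)$ to $\mathrm U(k)$.

## 3 Folding framed orthosymplectic quivers

### 3.1 The mirror of a folded chain

For $N\ge2k\ge2$, let $\mathsf F_{N,k}$ be the chain with nodes $a=1,\dots,N-1$ and labels

$$M_a=\min(a+1,\,2k+1).$$

Odd-numbered nodes are orthogonal and even-numbered nodes are symplectic. The last node is long. The chain begins

$$\mathrm{SO}(2)-\mathrm{USp}(2)-\mathrm{SO}(4)-\mathrm{USp}(4)-\cdots$$

and, once it reaches $\mathrm{USp}(2k)$, alternates between $\mathrm{USp}(2k)$ and $\mathrm{SO}(2k+1)$. If $N\ge 2k+2$, node $2k$ carries one half-hypermultiplet. If $N=2k$ or $2k+1$, the long node carries one hypermultiplet. These are the folded framed quivers of [1, §3].

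Now decorate the chain. Choose nodes $a_1\le\dots\le a_p$ with odd labels $M_{a_i}=2k_i+1$. For each $i$, add one hypermultiplet to node $a_i$ if it is short, and two if it is long. Set $a_0=-1$.

**Theorem 5.** *The monopole formula of the decorated chain equals the Higgs branch Molien–Weyl integral of the quiver*

$$\mathrm{USp}(2k_1)-\mathrm{SO}(2k_1{+}1)-\cdots-\mathrm{USp}(2k_p)-\mathrm{SO}(2k_p{+}1)-\mathrm U(k), \tag{3.1}$$

*with $a_i-a_{i-1}$ half-hypermultiplets on $\mathrm{USp}(2k_i)$ and $N-1-a_p$ hypermultiplets on $\mathrm U(k)$. Explicitly, if $\mathcal G$ is the gauge group of (3.1) and $X_0=0$, then*

$$H(r)=\int_{\mathcal G}(\det Z)^{-r}\;\mathrm{PE}[\,t\mathcal R-\tau\,\mathrm{adj}_{\mathcal G}\,],$$

$$\mathcal R=\sum_{i=1}^p(a_i-a_{i-1}+X_{i-1}+X_i)\,Y_i+(N-1-a_p+X_p)(Z+\bar Z).$$

*Proof.* **The conformal dimension.** Insert (2.2) for the undecorated chain at $r=0$. Let $\lambda^{(a)}$ be the flux at node $a$, and let $\phi_a$ be its number of flavour half-hypermultiplets. Put $D_0=0$. The coefficient of $|\lambda^{(a)}|$ is

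$$D_{a-1}+D_{a+1}+\phi_a-2(D_a+\epsilon_a)\qquad\text{or}\qquad D_{a-1}+\tfrac12\phi_a-(D_a+\epsilon_a)$$

at a short node or at the long node respectively. It vanishes at every node of $\mathsf F_{N,k}$. The quadratic terms combine into

$$2\Delta=\sum_{a=1}^{N-1}d\big(\lambda^{(a)},\lambda^{(a-1)}\big),\qquad \lambda^{(0)}=\emptyset .$$

Each decoration adds $2|\lambda^{(a_i)}|$. So the function $f=f_{N-1}$ of (2.6) is produced by the recursion

$$f_{a+1}(\lambda)=\sum_\nu\pi_{M_a}(\nu)\,t^{d(\lambda,\nu)}f_a(\nu),\qquad M_0=1,\quad f_0=\Theta^1_\emptyset, \tag{3.2}$$

with $f_{a_i}(\lambda)$ multiplied by $\tau^{|\lambda|}$ for each $i$. Only finitely many fluxes contribute at each order in $t$. Write $\Xi_a=\sum_\lambda\pi_{M_a}(\lambda)f_a(\lambda)\Psi_\lambda$.

**Between decorations.** Suppose $f_a(\lambda)=\Theta^{M_a}_\lambda(X)$, and run (3.2) up to a node $b\ge a$. Then

$$\Xi_b(Y)=\mathrm{PE}[\,t(X+b-a)Y\,]. \tag{3.3}$$

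Indeed, while the labels grow, Lemma 2(b) gives $f_b(\lambda)=\Theta^{M_b}_\lambda(X+b-a)$, and Lemma 2(a) gives (3.3). Once the label is constant, Lemma 1 shows that each step multiplies $\Xi$ by $\mathrm{PE}[tY]$.

**At a decoration.** Let $M=M_a$ be odd. Lemma 2(a) and orthogonality for $\mathrm{USp}(M-1)$ give

$$\int_{\mathrm{USp}(M-1)}\mathrm{PE}[tXY-\tau S^2Y]\,\Xi_a(Y)=\sum_\nu\pi_M(\nu)f_a(\nu)\Theta^M_\nu(X).$$

Orthogonality for $\mathrm{SO}(M)$ then gives

$$\tau^{|\lambda|}f_a(\lambda)=\int_{\mathrm{SO}(M)}\int_{\mathrm{USp}(M-1)}\Theta^M_\lambda(X)\;\mathrm{PE}[tXY-\tau\Lambda^2X-\tau S^2Y]\;\Xi_a(Y). \tag{3.4}$$

The recursion is linear, so (3.3) applies again under these integrals.

Start at $a=0$ with $X=1$, and alternate (3.3) and (3.4). This expresses $\Xi_{N-1}$ as an integral over the orthosymplectic nodes of (3.1). Theorem 4 supplies the remaining $\mathrm U(k)$ integral. ∎

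The integral in Theorem 5 at $r=0$ is the Hilbert series of the Higgs branch whenever the moment map equations form a regular sequence. This is classical for $p=0$ [15]. It is not examined here for $p>0$, where the theorem is a statement about the integral.

**Refinement.** Take $p=0$ and $M=\min(N,2k+1)$. The proof shows that $f_{M-1}(\lambda)=\Theta^M_\lambda(1,\dots,1)$. Replacing this by $\Theta^M_\lambda(X)$ is the Hall–Littlewood refinement of [12] and [1, App. A]. By (3.3), the theorem persists with the $N$ flavours of $\mathrm U(k)$ carrying the weights $X+(N-M)$.

### 3.2 Height two nilpotent orbits

Let $\mu_i$ be highest weight fugacities for $\mathrm{SU}(N)$, and put

$$\Sigma_c=\sum_{i=1}^c\mu_i\mu_{N-i}\,t^{2i}.$$

A series is said to *have* a given highest weight generating function (HWG) if it equals the corresponding graded character, evaluated on the available fugacities. These belong to $\mathrm{SO}(M)\subset\mathrm{SU}(N)$, and they are all $1$ for the unrefined series.

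**Corollary 6.** *For all $N\ge 2k\ge 2$, the quiver $\mathsf F_{N,k}$ has HWG $\mathrm{PE}[\Sigma_k]$. Its Hilbert series is that of $\overline{\mathcal O}^{\mathfrak{sl}(N)}_{(2^k,1^{N-2k})}$.*

*For $n=\lfloor N/2\rfloor$, the quiver $\mathsf B_N:=\mathsf F_{N,n}$ with flux $r/2$ has*

$$\mathrm{HWG}=\mathrm{PE}[\Sigma_n]\times\begin{cases}(t^n\mu_n)^r&r\ge0,\\ (t^n\mu_{N-n})^{-r}&r\le0.\end{cases}\tag{3.5}$$

*Proof.* For $p=0$, the mirror (3.1) is $\mathrm U(k)$ with $N$ flavours. Its Higgs branch is the stated orbit closure [15]. Let $\xi$ be the defining representation of $\mathrm{SU}(N)$. For $N\ge2k$, the decomposition of harmonic polynomials [16] gives

$$\mathrm{PE}[t(\xi Z+\bar\xi\bar Z)-\tau Z\bar Z]=\sum_{\alpha,\beta}t^{|\alpha|+|\beta|}\,\chi_{[\alpha,\beta]}(\xi)\,s_\alpha(Z)\,s_\beta(\bar Z).$$

Here $\alpha$ and $\beta$ have $k$ entries, and $[\alpha,\beta]=(\alpha_1,\dots,\alpha_k,0,\dots,0,-\beta_k,\dots,-\beta_1)$. For $r\ge0$, integration against $(\det Z)^{-r}$ forces $\alpha_i=\beta_i+r$. The sum over $\beta$ then gives $(t^k\mu_k)^r\,\mathrm{PE}[\Sigma_k]$. The case $r\le0$ is conjugate. ∎

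As an illustration, take $\mathsf B_4$ with $r=2$. The fluxes $\lambda=(0,0)$, $(2,0)$ and $(2,\pm2)$ contribute $1+9+10$ operators at order $t^4$. They make up the $20$-dimensional representation $\mu_2^2$ of $\mathrm{SU}(4)$.

## 4 Folding unframed orthosymplectic quivers

### 4.1 Gauging the flavour symmetry

Take blocks $\mathsf B_{N_1},\dots,\mathsf B_{N_c}$, and set $n_j=\lfloor N_j/2\rfloor$ and $n=\sum_jn_j$. Join their long nodes to one new long gauge node, which replaces their flavour nodes. The magnetic lattice is that of [1]: the short fluxes are integers, and the long fluxes are either all integers or all half-odd integers.

Let $\mu^{(j)}_i$ and $\Sigma^{(j)}$ refer to $\mathrm{SU}(N_j)$, and put $\Pi=\prod_j\mathrm{PE}[\Sigma^{(j)}_{n_j}]$.

**Theorem 7.** *(a) Suppose all $N_j$ are even, $n\ge3$, and the new node is $\mathrm{USp}(2)$. Then*

$$\mathrm{HWG}=\frac{1+t^2u}{(1-t^4)(1-u)}\;\Pi,\qquad u=t^{n-2}\prod_j\mu^{(j)}_{n_j}.$$

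*(b) Suppose the new node is $\mathrm U(1)$, with $g\ge0$ additional hypermultiplets of charge $2$ and topological fugacity $q$. Then*

$$\mathrm{HWG}=\frac{1-u_+u_-}{(1-t^2)(1-u_+)(1-u_-)}\;\Pi,$$

$$u_+=q\,t^{n+g}\prod_j\mu^{(j)}_{n_j},\qquad u_-=q^{-1}t^{n+g}\prod_j\mu^{(j)}_{N_j-n_j}.$$

*Proof.* Fix the flux $r/2$ of the new node. The remaining sum factorises over the blocks, and each factor is given by (3.5).

In case (a), $r\ge0$ and the vector multiplet contributes $t^{-2r}$. The dressing factor is $(1-t^4)^{-1}$ for $r=0$ and $(1-t^2)^{-1}$ otherwise. The sum is therefore

$$\Pi\left(\frac1{1-t^4}+\frac{u}{(1-t^2)(1-u)}\right),$$

which is the stated expression.

In case (b), $r\in\mathbb Z$ has weight $q^rt^{g|r|}/(1-t^2)$. Summing the two geometric series gives the result. ∎

### 4.2 The $E_n$ families and minimal orbits

The folded exceptional families of [1] are special cases of Theorem 7. They are listed in Table 1, where $k$ now denotes the family index of [1, 4]. The $\mathrm U(1)$ tail of the $E_7$ family is the block $\mathsf B_2$, whose highest weight fugacity is written $\sigma$.

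| Family | Blocks | New node | Plethystic logarithm of the HWG | $k=1$, $l=0$ |
|---|---|---|---|---|
| $E_8$ | $\mathsf B_{2k+6}$ | $\mathrm{USp}(2)$ | $\Sigma_{k+2}+t^4+\mu_{k+3}(t^{k+1}+t^{k+3})$ | $e_7$ |
| $E_7$ | $\mathsf B_{2k+4},\ \mathsf B_2$ | $\mathrm{USp}(2)$ | $\Sigma_{k+2}+\sigma^2t^2+t^4+\sigma\mu_{k+2}(t^{k+1}+t^{k+3})-\sigma^2\mu_{k+2}^2t^{2k+6}$ | $e_6$ |
| $E_6$ | $\mathsf B_{2k+3}$ | $\mathrm U(1)$, $g=0$ | $\Sigma_k+t^2+(q\mu_{k+1}+q^{-1}\mu_{k+2})t^{k+1}$ | $d_5$ |
| $E_5$ | $\mathsf B_{2k+2}$ | $\mathrm U(1)$, $g=0$ | $\Sigma_k+t^2+(q+q^{-1})\mu_{k+1}t^{k+1}$ | $d_4$ |
| $E_{4-2l}$ | $\mathsf B_{2k-2l+1}$ | $\mathrm U(1)$, $g=l+1$ | $\Sigma_{k-l}+t^2+(q\mu_{k-l}+q^{-1}\mu_{k-l+1})t^{k+1}-\mu_{k-l}\mu_{k-l+1}t^{2k+2}$ | $a_3$ |
| $E_{3-2l}$ | $\mathsf B_{2k-2l}$ | $\mathrm U(1)$, $g=l+1$ | $\Sigma_{k-l}+t^2+(q+q^{-1})\mu_{k-l}t^{k+1}-\mu_{k-l}^2t^{2k+2}$ | $a_2$ |

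*Table 1: The folded exceptional families, for all $k\ge1$ and $0\le l<k$.*

These HWGs were previously obtained for unitary quivers, for instance in [17], and were conjectured in [1] to describe the folded orthosymplectic ones. Theorem 7 proves that conjecture for all $k$ and $l$.

**Unitary counterparts.** Consider the unitary chain with $N-1$ nodes of ranks $\min(a,N-a)$, with one flavour at each of the nodes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. When the two flavour fluxes differ by $r$, its monopole formula is (3.5) [18].

Hence every block in Theorem 7 can be replaced by this chain without changing the Hilbert series. In case (a) the new node becomes $\mathrm U(2)$. In case (b) it becomes two $\mathrm U(1)$ nodes joined by $g$ edges. In both cases the overall $\mathrm U(1)$ is ungauged.

**Minimal orbits.** For $k=1$ and $l=0$, this replacement gives the affine Dynkin quivers of types $E_7$, $E_6$, $D_5$, $D_4$, $A_3$ and $A_2$. Their Coulomb branches are the minimal orbit closures [19], which gives the last column of Table 1.

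Quivers with several folded legs are covered in the same way. For example, two copies of $\mathsf B_4$ give

$$\mathrm{SO}(2)-\mathrm{USp}(2)\Leftarrow\mathrm{SO}(4)-\mathrm{USp}(2)-\mathrm{SO}(4)\Rightarrow\mathrm{USp}(2)-\mathrm{SO}(2).$$

Its unitary counterpart is the affine $D_6$ quiver, so it has the Hilbert series of $d_6$.

## 5 Conclusion and outlook

The monopole formula of a folded orthosymplectic quiver has been rewritten as a $\mathrm U(k)$ Molien–Weyl integral. This proves the framed and unframed Hilbert series identifications of [1, §§3–4] at every rank. It extends them to background fluxes, to extra flavours and to several folded legs.

Three questions remain open. First, lifting these identities to isomorphisms requires a construction of the folded Coulomb branch as a variety. Such a construction should also reveal the fugacities of $\mathrm{SU}(N)$ that lie outside $\mathrm{SO}(N)$. Second, Theorem 4 applies to chains with other ranks and flavours, but $\Xi$ has not been evaluated for them here. Third, the forked and $B$-type quivers of [5] need different analogues of Proposition 3.

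## A Hall–Littlewood identities

In the contour integrals below, $0<t<1$. The final identities are analytic at $t=0$, and so they also hold as power series.

For $v\in Y$ let $Y_v=Y-v-v^{-1}$. Let $\hat\lambda$ be $\lambda$ with its first entry removed. Grouping the Weyl sum by the image of $y_1$ gives, for any integer vector $\lambda$,

$$\Psi_\lambda(Y)=\sum_{v\in Y}\frac{v^{\lambda_1}\,\Psi_{\hat\lambda}(Y_v)}{(1-v^{-2})(1-\tau v^2)\prod_{y\in Y_v}(1-y/v)(1-\tau vy)}. \tag{A.1}$$

Equivalently $R_\lambda=B_{v^{\lambda_1}}R_{\hat\lambda}$, where

$$B_\varphi G(Y)=(1-\tau)\sum_{v\in Y}\varphi(v)\,C(v;Y_v)\,G(Y_v),\qquad C(v;Y')=\frac{1-\tau v^{-2}}{1-v^{-2}}\prod_{y\in Y'}\frac{1-\tau y/v}{1-y/v}. \tag{A.2}$$

For a partition $\lambda$, every exponent occurring in $R_\lambda$ lies between $-\lambda_1$ and $\lambda_1$.

### A.1 Proof of Lemma 1

Put $\langle F,G\rangle_n=\int_{\mathrm{USp}(2n)}FG\;\mathrm{PE}[\tau S^2Y]$. Its density on the torus is the density of rank $n-1$ divided by $2n(1-\tau)\,C(v;Y')\,C(v^{-1};Y')$. The $2n$ terms of (A.2) contribute equally, so

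$$\langle B_\varphi G,F\rangle_n=\Big\langle G,\ \oint_{|v|=1}\frac{dv}{2\pi iv}\,\frac{\varphi(v)\,F(Y'+v+v^{-1})}{C(v^{-1};Y')}\Big\rangle_{n-1}. \tag{A.3}$$

Note that $1/C(v^{-1};Y')$ is holomorphic for $|v|\le1$.

For even $s\ge0$ let $[s]=\{t^{s-1},t^{s-3},\dots,t^{1-s}\}$. Let $\lambda$ have $n$ entries and $\nu$ have $n+s/2$ entries. The claim is that

$$J_s(\lambda,\nu):=\big\langle R_\nu(Y+[s])\,\mathrm{PE}[t^{s+1}Y],\ R_\lambda\big\rangle_n=(\tau^2)_{s/2}\;t^{\sum_j\delta_j(\delta_j+s)}, \tag{A.4}$$

where $\delta_j=\lambda'_j-\nu'_j$. By (2.4), the case $s=0$ is Lemma 1.

The proof is by induction on the total number of entries, and (A.4) is trivial when there are none. Since $J_0$ is symmetric, the following two cases suffice.

**Case 1: $n\ge1$ and $\lambda_1\ge\nu_1$.** Apply (A.3) to $R_\lambda=B_{v^{\lambda_1}}R_{\hat\lambda}$. The integrand is regular at $v=0$, and its only pole in the disc is at $v=t^{s+1}$. At that pole

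$$[s]+v+v^{-1}=[s+2],\qquad \frac{\mathrm{PE}[t^{s+1}Y']}{C(v^{-1};Y')}=\frac{1-\tau^{s+1}}{1-\tau^{s+2}}\,\mathrm{PE}[t^{s+3}Y'].$$

The factor $\mathrm{PE}[t^{s+1}(v+v^{-1})]\,dv/v$ has residue $(1-\tau^{s+1})^{-1}$. Therefore

$$J_s(\lambda,\nu)=\frac{t^{(s+1)\lambda_1}}{1-\tau^{s+2}}\;J_{s+2}(\hat\lambda,\nu).$$

The right side of (A.4) obeys the same relation. Indeed, $\delta_j$ drops by one for $j\le\lambda_1$ and vanishes for larger $j$, and $(\delta-1)(\delta+s+1)=\delta(\delta+s)-(s+1)$.

**Case 2: $s\ge2$, and either $n=0$ or $\nu_1\ge\lambda_1$.** Expand $R_\nu(Y+[s])$ by (A.2) and multiply by $\mathrm{PE}[t^{s+1}Y]$.

In the terms with $v\in Y$, the product over $[s]$ telescopes. These terms sum to $B_\varphi G$, with

$$\varphi(v)=\frac{v^{\nu_1}}{(1-t^{1-s}/v)(1-t^{s+1}v)},\qquad G(Y')=R_{\hat\nu}(Y'+[s])\,\mathrm{PE}[t^{s+1}Y'].$$

The product $\varphi(v)R_\lambda(Y'+v+v^{-1})$ is holomorphic for $|v|\le1$ and vanishes at $v=0$. By (A.3), these terms contribute nothing.

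For $v\in[s]$, the numerator of $C$ vanishes whenever $v/\tau\in[s]$. Only $v=t^{1-s}$ survives. After telescoping, its term is

$$(1-\tau^s)\,t^{(1-s)\nu_1}\,R_{\hat\nu}(Y+[s-2])\,\mathrm{PE}[t^{s-1}Y].$$

Hence $J_s(\lambda,\nu)=(1-\tau^s)\,t^{(1-s)\nu_1}J_{s-2}(\lambda,\hat\nu)$. This agrees with (A.4), because $\delta_j$ rises by one for $j\le\nu_1$ and $(\delta+1)(\delta+s-1)=\delta(\delta+s)+s-1$. ∎

### A.2 Proof of Lemma 2

Let $M\in\{2n-1,2n,2n+1\}$. Expand $\mathrm{PE}[tXY]$ in the functions $\Psi^{\mathrm{SO}(M)}_\nu(X)$, using (2.5). For even $M$, the coefficients do not depend on the sign of the last entry of $\nu$, so take it to be non-negative.

Put $v=1/x_1$ and $X'=X-x_1-x_1^{-1}$. The integral over $v$ is

$$(1-\tau)\oint\frac{dv}{2\pi iv}\;v^{\nu_1}\,\frac{\prod_{x\in X'}(1-xv)(1-\tau x/v)}{\prod_{y\in Y}(1-tyv)(1-ty/v)} .$$

The function multiplying $dv/v$ is $O(v^{\nu_1+2n+2-M})$, so there is no pole at $v=0$. For $y\in Y$, the pole at $v=ty$ contributes

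$$\frac{(ty)^{\nu_1}\;\mathrm{PE}[-t(y+y^{-1})X']}{(1-y^{-2})(1-\tau y^2)\prod_{y'\in Y_y}(1-y'/y)(1-\tau yy')} .$$

The numerator converts the remaining factor $\mathrm{PE}[tX'Y]$ into $\mathrm{PE}[tX'Y_y]$. Up to $t^{\nu_1}$, this is the recursion (A.1), and the difference $M-2n$ is preserved. For $M=2n$ or $2n+1$, iteration gives $c_\nu=t^{|\nu|}\Psi_\nu(Y)$. This proves (a).

For $M=2n-1$, a factor $\mathrm{PE}[t(y+y^{-1})]$ of rank one is left over. In rank one $\Psi_m=\sum_{j\ge0}\tau^j\chi_{m+2j}$, so this factor equals $\Psi_0+t\Psi_1$. Thus

$$c_\nu=t^{|\nu|}\big(\Psi_{(\nu,0)}+t\,\Psi_{(\nu,1)}\big).$$

The vector $(\nu,1)$ is made dominant by the relation $\Psi_{(\dots,0,1,\dots)}=\tau\,\Psi_{(\dots,1,0,\dots)}$. To prove it, note that the difference of its two sides is the Weyl sum of $y_iy_{i+1}/(y_i-y_{i+1})$ times a function symmetric in $y_i$ and $y_{i+1}$. That sum vanishes. Writing $\nu\cup1$ for $\nu$ with an extra part $1$, one obtains

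$$\mathrm{PE}[tXY]=\sum_\nu\pi_{2n-1}(\nu)\,\Theta^{2n-1}_\nu(X)\Big(\Psi_\nu+t^{2n-1-2\ell(\nu)}\,\Psi_{\nu\cup1}\Big). \tag{A.5}$$

For (b), multiply the expansion for $M=2n$ or $M=2n-1$ by $\mathrm{PE}[tY]$ and apply Lemma 1. Then compare the coefficient of $\Psi_\lambda$ with that given by (a) for $X+1$.

If $M=2n$, the factor $\pi_{2n+1}(\lambda)$ cancels and (b) follows. If $M=2n-1$, use

$$d(\lambda,\nu\cup1)=d(\lambda,\nu)+2\ell(\nu)-2\ell(\lambda)+1 .$$

The two terms of (A.5) then combine into the factor $1+\tau^{n-\ell(\lambda)}$. By (2.1), this equals $\pi_{2n}(\lambda)/\pi_{2n+1}(\lambda)$, and (b) follows again. ∎

### A.3 Proof of Proposition 3

Call the integral $I_r(\lambda)$. Since $S^2(Z+\bar Z)=Z\bar Z+S^2Z+S^2\bar Z$,

$$I_r(\lambda)=\oint\prod_i\frac{dz_i}{2\pi iz_i}\;\Omega_n(z)\,(z_1\cdots z_n)^{-r}R_\lambda(Z+\bar Z),$$

$$\Omega_n(z)=\frac1{n!}\,\frac{\prod_{i\ne j}(1-z_i/z_j)}{\prod_{i\le j}(1-\tau z_iz_j)\big(1-\tau/(z_iz_j)\big)} .$$

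Inverting all $z_i$ shows that $I_r=I_{-r}$, so take $r\ge0$. It is enough to prove

$$I_r(\lambda)=\tau^n\,I_{r-2}(\lambda)\qquad\text{for } r\ge\lambda_1+2, \tag{A.6}$$

$$I_r(\lambda)=\tfrac12\big(1+(-1)^{\lambda_1+r}\big)\,I_r(\hat\lambda)\qquad\text{for } r\le\lambda_1+1. \tag{A.7}$$

Indeed, $w_r$ satisfies both relations, and $I_r=w_r=1$ for $n=0$. Induction on $n$, and then on $r$, finishes the proof.

**Proof of (A.6).** Littlewood's identity $\mathrm{PE}[\tau S^2Z]=\sum_\beta\tau^{|\beta|}s_{2\beta}(Z)$ gives

$$\big(1-\tau^n(\det Z)^2\big)\,\mathrm{PE}[\tau S^2Z]=\sum_{\beta_n=0}\tau^{|\beta|}s_{2\beta}(Z).$$

The difference $I_r-\tau^nI_{r-2}$ is the Haar integral of this series against

$$(\det Z)^{-r}\,R_\lambda(Z+\bar Z)\,\mathrm{PE}[\tau S^2\bar Z].$$

Every exponent in the latter is at most $\lambda_1-r<0$. On the other hand, the dual of $s_{2\beta}$ with $\beta_n=0$ has a highest weight whose first entry is $0$. That dual therefore does not occur, and the integral vanishes.

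**Proof of (A.7).** Move all contours to $|z_i|=\rho$, with $t<\rho<1$, and insert (A.2). Each term is regular on the new contour, because $\Omega_n$ cancels the poles at $z_i=z_j$. By symmetry, only the terms $v=z_1$ and $v=1/z_1$ are needed. With $z'=(z_2,\dots,z_n)$,

$$I_r(\lambda)=(1-\tau)\oint\prod_{j\ge2}\frac{dz_j}{2\pi iz_j}\;\Omega_{n-1}(z')\,(z_2\cdots z_n)^{-r}\,R_{\hat\lambda}\;(T_1+T_2),$$

where

$$T_1=\oint_{|v|=\rho}\frac{dv}{2\pi iv}\,v^{\lambda_1-r}K(v;z'),\qquad T_2=\oint_{|v|=1/\rho}\frac{dv}{2\pi iv}\,v^{\lambda_1+r}K(v;1/z'),$$

$$K(v;z')=\frac1{(1-v^{-2})(1-\tau v^2)}\prod_{j\ge2}\frac{(1-\tau z_j/v)(1-v/z_j)}{\big(1-1/(vz_j)\big)(1-\tau vz_j)} .$$

Since $K=O(v^2)$ and $r\le\lambda_1+1$, neither integrand has a pole at $v=0$. No other pole lies inside the first contour, so $T_1=0$. Since $\rho^2>\tau$, the only poles inside the second contour are $v=\pm1$ and $v=z_j$.

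At $v=\pm1$, the product over $j$ equals $1$. These two poles contribute

$$\frac{1+(-1)^{\lambda_1+r}}{2(1-\tau)}$$

to $T_2$, which gives the right side of (A.7).

Finally, take the residue at $v=z_j=:z$. Multiply it by $z^{-r}$ and by the factors of $\Omega_{n-1}$ that involve $z$. The result is

$$-\frac{z^{\lambda_1+2}}{(1-\tau)(1-\tau z^2)^2}\prod_{l\ne1,j}\frac{(1-zz_l)(1-z/z_l)}{(1-\tau zz_l)(1-\tau z/z_l)} .$$

This function is holomorphic for $|z|\le\rho$. The remaining factor $R_{\hat\lambda}$ has a pole of order at most $\lambda_2\le\lambda_1$ at $z=0$. The integral over $z$ therefore vanishes, and the poles $v=z_j$ contribute nothing. ∎
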